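\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dL}{\textsf{dL}\xspace}
\newcommand{\folr}{\mathsf{FOL}_{\R}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Proof Checking Continuous Reachability without Margins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A Taylor model encloses the flow of a polynomial ordinary differential equation (ODE) if the Picard operator maps it into itself. Qian and Platzer showed that the enclosure is provable in \emph{differential dynamic logic} (\dL) when this inclusion holds with a positive margin at all times. This paper removes the margin. For vector fields of degree at most two, the inclusion alone suffices. In arbitrary degree, it suffices that no solution stays on the boundary of the model for an entire time step. Both results allow the flow to touch the boundary at positive times, which the known completeness theorems for open and robust safety exclude. For linear ODEs, Schanuel's conjecture makes the Picard condition unnecessary as well: every valid bounded-time safety property is provable. All proofs consist of a single semialgebraic invariant, and for such proofs both degree bounds are optimal. Completeness of the unrestricted calculus in the remaining case is left open. It would yield a decision procedure for inequalities between parametric hyperelliptic integrals.
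\end{abstract}

\section{Introduction}
This paper studies which enclosures of the flow of a polynomial ODE $x'=p(x)$ have deductive proofs. A Taylor model $\T=(r,I)$ consists of a vector of polynomials $r$ and a box $I$. It claims that the solution from each $z$ in a compact set $\X$ lies in $r(z,t)+I$ for all $t\in[0,T]$. The classical justification of this claim \cite{MB09} is that $\T$ is \emph{contractive}, meaning that for all $z\in\X$ and all continuous $f$,
\[
\forall t\in[0,T]\ f(t)\in r(z,t)+I
\ \implies\
\forall t\in[0,T]\ z+\int_0^t p(f(s))\,ds\in r(z,t)+I .
\]

Qian and Platzer \cite{QP26} turned this test into a proof format in \dL. Their completeness theorem assumes more than contractivity: the inclusion on the right has to survive an enlargement by $[-\varepsilon,\varepsilon]^n$ for some $\varepsilon>0$. The margin pays for replacing the range of $p$ by polynomial bounds. It also keeps the flow away from the boundary of the model.

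The general completeness theorems for bounded time have a similar restriction. They need the flow to lie in the interior of the safe set at all times \cite{PQ25}, or at all positive times \cite{PQ26}. Even for linear ODEs, the dedicated axiomatization \cite{QP26lin} concerns open properties. The difficulty is that no numerical accuracy can distinguish a flow that touches the boundary from one that crosses it.

The main observation of this paper is that contractivity creates a margin of its own. This margin may vanish, but only where the error of a suitable symbolic approximation vanishes at the same rate. The one obstruction is a variable that \emph{slides}, that is, stays on a face of the model throughout a time step. The contributions are as follows (Table~\ref{tab:summary}).
\begin{enumerate}
\item Completeness of \dL for contractive Taylor models, preconditioned Taylor models and traces in which no variable slides. In particular, strict containment at the start of each step is enough. This strengthens \cite[Theorems 4, 6, 8]{QP26}.
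\item Completeness for \emph{all} contractive models when $p$ is quadratic, multi-affine or scalar.
\item Completeness for \emph{all} valid bounded-time safety properties of linear ODEs, assuming Schanuel's conjecture, a proof of which was recently announced. No other result here uses the conjecture.
\item Matching limitations. A contractive model for a cubic ODE can fail to have any proof by semialgebraic invariants. Any sound effective calculus that proves all contractive models decides inequalities between hyperelliptic integrals.
\end{enumerate}
Whether the full calculus of \dL proves every contractive model is not settled here.

\begin{table}[t]
\centering
\caption{Does every enclosure of the given kind have a proof by a semialgebraic invariant? The starred entry assumes Schanuel's conjecture.}
\label{tab:summary}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Degree of $p$} & \textbf{Valid} & \textbf{Contractive} & \textbf{Contractive, no sliding}\\
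\hline
at most $1$ & yes$^*$ & yes & yes\\
at most $2$ & no & yes & yes\\
at most $3$, or arbitrary & no & no & yes\\
\hline
\end{tabular}
\end{table}

\section{Background: Differential Dynamic Logic}
\subsection{Syntax and Semantics}
The logic \dL \cite{P17} adds modalities for ODEs to first-order real arithmetic $\folr$, whose terms are polynomials over $\Q$. The formula $[x'=f(x)\,\&\,Q]S$ says that $S$ holds at the end of every solution that starts in the current state and satisfies $Q$ throughout. Variables without a differential equation are constant. This paper abbreviates
\[
\alpha\ \equiv\ x'=p(x),\ t'=1\ \&\ t\le T
\qquad(p\in\Q[x]^n,\ T\in\Q^+).
\]
A set is \emph{definable} if an $\folr$ formula describes it, and the two are identified. Inequalities between vectors are componentwise, and $\norm{\cdot}$ is the largest absolute value of an entry. The Lie derivative is $L=\partial_t+\sum_jp_j\partial_{x_j}$.

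\subsection{Axiomatization}
Apart from first-order reasoning and monotonicity of the modality, only the following property of the calculus is needed.

\begin{theorem}[\cite{LZZ11,PT20}]\label{thm:inv}
For a polynomial vector field $f$ and $J,Q\in\folr$, the validity of $J\to[x'=f(x)\,\&\,Q]J$ is decidable. If it is valid, then it is provable in \dL.
\end{theorem}

\begin{definition}[Invariant Certificate]
Let $\Gamma,S\in\folr$. A \emph{certificate} for $\Gamma\to[\alpha]S$ is a formula $J\in\folr$ such that $\Gamma\to J$, $J\to[\alpha]J$ and $J\to S$ are valid.
\end{definition}

By Theorem~\ref{thm:inv}, a formula with a certificate is provable in \dL, and a certificate can be found by enumeration whenever one exists.

\begin{remark}\label{rem:rules}
Certificates capture the rules dI, dC and Enc on which \cite{QP26} is based. For a sequent $\Gamma\vdash[x'=f(x)\,\&\,Q]S$ with $\Gamma,Q,S\in\folr$, ask for an invariant $J$ with $\Gamma\land Q\to J$ and $J\land Q\to S$. Rule dI supplies one directly, and differential weakening has $J\equiv\mathit{true}$. For dC, take the conjunction of the invariants of the premises. For Enc with postcondition $e>0$, replace $J$ by $J\land e>0$. Strengthening $\Gamma$ or weakening $S$ leaves $J$ unchanged. Hence a formula without a certificate has no derivation by these rules.
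\end{remark}

\section{Proof Checking without Margins}
This section states the completeness results, with full proofs in Appendix~\ref{app:proofs}. The following definition covers basic and preconditioned Taylor models at once.

\begin{definition}[Step]
A \emph{step} is a tuple $(K,p,T,a,b)$ where:
\begin{itemize}
\item $K$ is a nonempty compact definable set of pairs $k=(z,x_0)$, each consisting of a parameter vector $z$ and an initial state $x_0\in\R^n$.
\item $p\in\Q[x]^n$ and $T\in\Q^+$.
\item $a,b\in\Q[z,t]^n$ satisfy $a\le b$ on $K\times[0,T]$.
\end{itemize}
Its \emph{enclosure formula} is
\begin{equation}\label{eq:encl}
(z,x_0)\in K\land x=x_0\land t=0\ \to\ [\alpha]\ a(z,t)\le x\le b(z,t).
\end{equation}
\end{definition}

A Taylor model $(r,I)$ with initial set $\X$ is the step with $K=\{(z,z):z\in\X\}$ and $[a,b]=r+I$. Steps also allow remainders whose width depends on $z$ and $t$. The solution of $x'=p(x)$ from $x_0$ is written $x_k(t)$. For a polynomial $g(k,x,t)$, put $g_k(t)=g(k,x_k(t),t)$.

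\begin{definition}[Contractive Step]
A step is \emph{contractive} if for every $(z,x_0)\in K$ and every continuous $f$ with $a(z,\cdot)\le f\le b(z,\cdot)$ on $[0,T]$,
\begin{equation}\label{eq:contr}
a(z,t)\ \le\ x_0+\int_0^tp(f(s))\,ds\ \le\ b(z,t)\qquad(0\le t\le T).
\end{equation}
\end{definition}

\begin{theorem}[\cite{MB09}]\label{thm:mb}
In a contractive step, $x_k$ exists on $[0,T]$ for every $k\in K$, and \eqref{eq:encl} is valid.
\end{theorem}

The \emph{Picard-valid} models of \cite{QP26} are those for which both inequalities in \eqref{eq:contr} hold with a uniform margin $\varepsilon>0$.

\subsection{One-Step Enclosures}

\begin{definition}[Sliding Variables and Simple Polynomials]
In a contractive step, the variable $x_j$ \emph{slides} if $p_j$ is not the zero polynomial and, for some $k\in K$, one of $(x_j-a_j)_k$ and $(b_j-x_j)_k$ vanishes on all of $[0,T]$. A polynomial is \emph{simple} if it has degree at most two, is affine in each variable, or contains only one variable.
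\end{definition}

Intuitively, sliding is exceptional. It requires a coordinate of a true solution to be a polynomial in time and to coincide with a face of the model. The typical instance is a clock with remainder $[0,0]$. Constant parameters never slide, and touching a face at isolated times is not sliding.

\begin{theorem}[One-Step Completeness]\label{thm:main}
Consider a contractive step in which every component $p_i$ is simple or contains no sliding variable. Then its enclosure formula has a certificate, and is therefore provable in \dL. In particular, this holds for a contractive step in each of the following cases:
\begin{enumerate}
\item $a(z,0)<x_0<b(z,0)$ for all $(z,x_0)\in K$.
\item $p$ has degree at most two, $p$ is multi-affine, or $n=1$.
\end{enumerate}
\end{theorem}

Every Picard-valid model falls under the first case, by its margin at $t=0$. So does every contractive Taylor model in the usual normalization, where $r(z,0)=z$ and $0$ is interior to $I$.

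\begin{example}[Boundary Contact]
Let $x'=1-x^2y^2$ and $y'=xy-y^3$, with $\X=\{0\}\times[-\frac14,\frac14]$, $T=\frac14$, $r(z,t)=z$ and $I=[-\frac14,\frac14]^2$. Both derivatives have absolute value at most $1$ on the model. Thus the model is contractive, and Theorem~\ref{thm:main} applies. The solution $(t,0)$ reaches the boundary at time $T$. The model is therefore not Picard-valid, and it meets the hypotheses of neither \cite{PQ25} nor \cite{PQ26}.
\end{example}

The proof has two main ingredients. The first extracts a margin from contractivity, measured by the derivatives of order at least two of the coordinate in question.

\begin{lemma}[Induced Margin]\label{lem:margin}
Consider a contractive step in which $p_i$ contains no sliding variable, and let $g=Lp_i$. There are integers $N,m\ge1$ and $\kappa>0$ such that $L^Ng$ lies in the ideal $(g,\dots,L^{N-1}g)$, and both $h=b_i-x_i$ and $h=x_i-a_i$ satisfy
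\[
h_k(t)\ \ge\ \kappa\,t^m\max_{0\le l<N}|g_k^{(l)}(0)|\qquad(k\in K,\ 0\le t\le T).
\]
\end{lemma}

In particular, such a coordinate can touch the boundary at a positive time only along a solution on which it has constant velocity. The second ingredient shows that a margin of this form suffices for a proof. It does not involve Taylor models.

\begin{theorem}[Completeness for Relative Margins]\label{thm:relative}
Let $K$ be compact and definable, and let $x_k$ exist on $[0,T]$ for all $k\in K$. Let $Y\in\Q[k,x,t]^d$ satisfy $LY=AY$ for a matrix $A$ over $\Q[k,x,t]$, and let $h=\rho\pm Y_1$ with $\rho\in\Q[k,t]$. Suppose that for some $\kappa>0$ and integer $m\ge1$,
\[
h_k(t)\ \ge\ \kappa\,t^m\norm{Y_k(0)}\qquad(k\in K,\ 0\le t\le T).
\]
Then $k\in K\land x=x_0\land t=0\to[\alpha]\,h\ge0$ has a certificate.
\end{theorem}

The choice $Y=(h,1)$ gives margins of the form $\kappa t^m$, which underlie \cite{PQ26}. In general $Y_k(0)$ may vanish on part of $K$, and there the flow may touch the boundary at any time.

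\begin{proof}[Theorem~\ref{thm:main}, sketch]
The bounds are certified one coordinate at a time.
\begin{itemize}
\item Suppose $p_i$ contains no sliding variable. Then its arguments can be shifted slightly along the true solution without leaving the model. Shift them forward in time where $p_i$ increases and backward where it decreases.
\item This raises $\int p_i$ by an amount proportional to the variation of $p_i$. Contractivity bounds the raised integral too, which gives Lemma~\ref{lem:margin}.
\item The deviation of $x_i$ from its initial tangent line depends linearly on the same initial derivatives, so Theorem~\ref{thm:relative} applies.
\item For simple $p_i$, the exact bounds on the Picard image are definable. They form an invariant together with the certificates for the other coordinates.\qed
\end{itemize}
\end{proof}

\subsection{Complete Enclosures}
As in \cite{QP26}, Taylor models are read as set-valued maps. A preconditioned model \cite{NJN07} is a composition $\T(x,t)=\cU(\cV(x),t)$ of two of them. The following is the data of a Picard-certificate in \cite{QP26}, without the margin.

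\begin{definition}[Trace]
A \emph{trace} for $(\X,p,T)$ consists of rational times $0=t_0<\dots<t_{N+1}=T$ and, for $0\le i\le N$, a preconditioned model $\T_i=\cU_i\circ\cV_i$, a Taylor model $\cA_i$, a definable set $E_i$ and nonempty compact definable sets $B_i,D_i$, such that:
\begin{itemize}
\item $E_i\subseteq\cA_i(\cV_i(B_i))$ and $\cV_i(B_i)\subseteq D_i$.
\item $\X\subseteq E_0$, and $\T_i(B_i,t_{i+1}-t_i)\subseteq E_{i+1}$ for $i<N$.
\end{itemize}
Its \emph{$i$-th step} has $K=\{(z,x_0):z\in D_i,\ x_0\in\cA_i(z)\}$, horizon $t_{i+1}-t_i$ and box $[a,b]=\cU_i$.
\end{definition}

\begin{theorem}[Completeness for Traces]\label{thm:trace}
If every step of a trace satisfies the hypothesis of Theorem~\ref{thm:main}, then the following formula has a certificate and is provable in \dL:
\[
x\in\X\land t=0\ \to\ [\alpha]\bigwedge_i\bigl(t_i\le t\le t_{i+1}\to x\in\T_i(B_i,t-t_i)\bigr).
\]
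\end{theorem}

The case $N=0$ is completeness for preconditioned Taylor models.

\subsection{Enclosures for Linear Dynamics}
Call $p$ \emph{locally finite} if there is a vector $Y\in\Q[x]^d$ with first entries $x_1,\dots,x_n$ such that $LY=AY$ for a constant rational matrix $A$. All affine ODEs are locally finite, as are some nonlinear ones, such as $x'=x$, $y'=2y+x^2$.

\emph{Schanuel's conjecture} states that $\Q(\zeta_1,\dots,\zeta_s,e^{\zeta_1},\dots,e^{\zeta_s})$ has transcendence degree at least $s$ whenever $\zeta_1,\dots,\zeta_s\in\CC$ are linearly independent over $\Q$. OpenAI announced a proof with a Lean formalization on December 12, 2026 (see \cite[Remark 1]{L26}). Since that proof has not been refereed, the conjecture is kept as an explicit assumption.

\begin{theorem}[Completeness for Linear Dynamics]\label{thm:linear}
Assume Schanuel's conjecture. Let $p$ be locally finite, and let $K(k)$ and $S(k,x,t)$ be arbitrary $\folr$ formulas. If
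\[
K(k)\land x=x_0\land t=0\ \to\ [\alpha]\,S(k,x,t)
\]
is valid, then it has a certificate and is provable in \dL. The assumption is not needed if the eigenvalues of $A$ span a $\Q$-vector space of dimension at most one.
\end{theorem}

Neither $K$ nor $S$ has to be bounded, open or closed. In particular, the theorem covers every valid Taylor model, however it was computed. Intuitively, at positive times the curve $(t,e^{At})$ crosses every hypersurface over $\Q$ that it meets within its Zariski closure. A true safety property is then automatically robust relative to that closure.

\section{Limits of Completeness}
The following result supplies the negative entries of Table~\ref{tab:summary}. Its first part, and the argument excluding invariants, are adapted from Gallicchio, Tan, Mitsch and Platzer \cite{GTMP22}. The second part shows that the same obstruction occurs for contractive models.

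\begin{theorem}[Optimality of the Degree Bounds]\label{thm:sharp}
Each of the following exists with a single initial state and has no certificate:
\begin{enumerate}
\item A valid Taylor model for a quadratic vector field.
\item A contractive Taylor model for a cubic vector field.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, take $\tau'=1$, $w'=\tau w$ from $(\tau,w)=(-1,1)$, with $T=2$, $r=0$ and $I=[-2,2]\times[0,1]$. The model is valid because $\tau=t-1$ and $w=\exp((\tau^2-1)/2)$.

For the second part, let $c=1/32$ and $T=2c$, and consider
\begin{align*}
\tau'&=1, & y'&=\tfrac12\bigl(1+(3-\tau)y-2(1+\tau)y^2\bigr),\\
\sigma'&=2\tau, & w'&=2(1+\tau)y-\sigma y^2-1.
\end{align*}
Substitution shows that
\[
\tau=t-c,\qquad\sigma=1+\tau^2,\qquad y=\frac{1+\tau}{\sigma},\qquad w=\log\frac{\sigma}{1+c^2}
\]
is a solution. Let $\X$ consist of its rational initial state, and in the order $(\tau,\sigma,y,w)$ put
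\[
r=(t-c,\ 1+(t-c)^2,\ 1,\ 0),\qquad I=\{0\}\times\{0\}\times[-\tfrac12,\tfrac12]\times[-1,0].
\]
Condition \eqref{eq:contr} holds with equality for $\tau$ and $\sigma$. On the model, the right-hand sides for $y$ and $w$ are bounded in absolute value by $6$ and $7$. Since $|y(0)-1|\le2c$ and $14c<\frac12$, this gives both bounds for $y$ and the lower bound for $w$. On the model one also has
\[
2(1+\tau)y-\sigma y^2-1=\frac{2\tau}{\sigma}-\sigma\Bigl(y-\frac{1+\tau}{\sigma}\Bigr)^2\le\frac{2\tau}{\sigma}.
\]
So the last coordinate of the Picard image is at most $w(t)\le0$, and the model is contractive.

In both examples, the coordinates $v(t)$ other than $w$ are rational functions of $t$ whose equations do not contain $w$. Moreover, $w(T)$ equals the upper bound of the model. A certificate $J$ contains $(v(t),w(t),t)$ for all $t\in[0,T]$. It contains no $(v(t),\tilde w,t)$ with $\tilde w>w(t)$, because the solution from that state exceeds the bound at time $T$. Hence $w(t)=\max\{\tilde w:(v(t),\tilde w,t)\in J\}$ is semialgebraic. But $w$ is transcendental in both examples.\qed
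\end{proof}

By Remark~\ref{rem:rules}, the sliding hypothesis cannot be dropped for proofs by dI, dC and Enc. The full calculus also reasons about nested modalities, so Theorem~\ref{thm:sharp} does not show that it is incomplete. Completeness would, however, have the following consequence.

\begin{proposition}[Hardness of Sliding]\label{prop:hard}
Suppose a sound calculus with computably enumerable theorems proves the enclosure formula of every contractive Taylor model. Then the following is decidable: given a compact definable set $Z$ and finitely many $f_j,g_j\in\Q[z,s]$ with $g_j>0$ on $Z\times[0,1]$, determine whether
\begin{equation}\label{eq:abel}
\sum_j\int_0^1\frac{f_j(z,s)}{\sqrt{g_j(z,s)}}\,ds\le0\qquad\text{for all }z\in Z.
\end{equation}
\end{proposition}

We know of no such decision procedure. It would have to detect exact tangencies between hyperelliptic integrals at possibly transcendental parameters. Relations of this kind are the subject of the period conjecture for $1$-motives \cite{B02}, which extends Schanuel's conjecture and is, to our knowledge, open.

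\section{Related Works}
\noindent\emph{Completeness for Bounded Time:} The closest work is \cite{QP26}, from which the problem and the format of traces are taken. Platzer and Qian proved completeness for open properties of compact initial value problems \cite{PQ25}, and for robust safety, which permits boundary contact at time zero \cite{PQ26}. Their theorems already cover models whose flow is interior at all positive times, and Lemma~\ref{lem:tube} below is a variant of their approximation arguments. The cases that are new here have contact at positive times. Both papers point out that unrestricted completeness would decide bounded Skolem problems for polynomial ODEs.

\smallskip
\noindent\emph{Invariants of ODEs:} Ascending chains of ideals of Lie derivatives have been used to bound oscillation \cite{NY99}, to decide invariance \cite{LZZ11} and to axiomatize it \cite{PT20}. Auxiliary linear equations for vectors with $LY=AY$ are the differential ghosts of \cite{PT20}. Here these tools give two estimates at the same scale, a lower bound on the margin and an upper bound on the approximation error.

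\smallskip
\noindent\emph{Linear Dynamics:} Chonev, Ouaknine and Worrell \cite{COW16} used Schanuel's conjecture to handle tangential zeros of exponential polynomials, and thereby decided the bounded continuous Skolem problem. Theorem~\ref{thm:linear} applies their idea to construct invariants. It drops the topological hypotheses of \cite{QP26lin}, but unlike that work it uses nonlinear arithmetic.

\section{Conclusion and Future Works}
This paper showed that a contractive Taylor model needs no margin to be provable in \dL, unless a sliding variable occurs in a component of degree at least three. In that case a proof by invariants can fail to exist. It remains open whether the full calculus proves these models, for instance under the period conjecture for $1$-motives. Bounding the size of the certificates is another open problem, since the constants here come from compactness.

\section*{AI Usage Disclosure}
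This paper, including its proofs, was written by an AI system. The proofs have not been machine-checked.

\appendix
\section{Proofs}\label{app:proofs}
Rescaling time by the rational number $T$ preserves all hypotheses and conclusions. Except in Sections~\ref{app:trace} and~\ref{app:hard}, assume therefore that $T=1$.

\subsection{Completeness for Relative Margins}

\begin{lemma}[Invariant Tubes]\label{lem:tube}
Let $F(k,\xi,t)$ and $\xi_0(k)$ be vectors of polynomials over $\Q$, and let $K$ be compact and definable. Suppose that for all $k\in K$, the solution $\xi_k$ of $\xi'=F(k,\xi,t)$ with $\xi(0)=\xi_0(k)$ exists on $[0,1]$. For every integer $m\ge1$ and $\eta>0$, the system $\xi'=F,\,t'=1\,\&\,t\le1$ has a definable invariant $J$ that contains all $(k,\xi_0(k),0)$ with $k\in K$, and on which
\[
k\in K,\qquad0\le t\le1,\qquad\norm{\xi-\xi_k(t)}\le\eta t^m.
\]
\end{lemma}

\begin{proof}
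The map $(k,t)\mapsto\xi_k(t)$ is continuous, so some cube contains all points within distance $2$ of its image. Let $\Lambda$ be a Lipschitz constant of $F$ in $\xi$ on this cube, uniform in $(k,t)\in K\times[0,1]$. Increasing $m$ strengthens the claim, so assume $m\ge\Lambda$. Fix a rational $\theta$ with $0<\theta\le\min(1,\eta)/2$, and put $\varepsilon=\theta/(1+\Lambda)$.

By the Stone--Weierstrass theorem, a vector of rational polynomials approximates $\xi_k^{(m+1)}(t)$ within $\varepsilon$ on $K\times[0,1]$. Integrate it $m+1$ times in $t$, using as initial values the exact derivatives $\xi_k^{(l)}(0)$, which are rational polynomials in $k$. The resulting polynomial $P(k,t)$ satisfies
\[
\norm{P-\xi_k}\le\varepsilon t^m,\qquad\norm{\partial_tP-\xi_k'}\le\varepsilon t^m,
\]
and hence $\norm{\partial_tP-F(k,P,t)}\le\theta t^m$. Put $R(t)=\theta t^{m+1}$ and
\[
J\ \equiv\ k\in K\land0\le t\le1\land\norm{\xi-P(k,t)}\le R(t).
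\]
This set contains the initial states and satisfies the required bound.

For a solution starting in $J$, let $e(t)=\norm{\xi(t)-P(k,t)}$. This function is locally Lipschitz. As long as $e\le1$, it satisfies $e'\le\Lambda e+\theta t^m$ almost everywhere. Since $m\ge\Lambda$, one has $R'\ge\Lambda R+\theta t^m$. Thus $(e-R)'\le\Lambda(e-R)$, and Gr\"onwall's inequality gives $e\le R\le\frac12$. So $e$ never reaches $1$, and $J$ is invariant.\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:relative}]
Extend $x'=p(x)$ by the matrix equation $E'=A(k,x,t)E$ with $E(0)=\mathrm{Id}$. This equation is linear, so its solution $E_k$ exists on $[0,1]$, and $Y_k(t)=E_k(t)Y_k(0)$. Lemma~\ref{lem:tube} with $\xi=(x,E)$ and $\eta=\kappa/d$ gives an invariant $J_0$. Define
\[
J\ \equiv\ \exists E\,\bigl(J_0(k,x,E,t)\land Y(k,x,t)=E\,Y(k,x_0,0)\bigr).
\]
The initial states lie in $J$, with witness $\mathrm{Id}$.

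Given a solution $x(t)$ starting in $J$, continue the witness by $E'=AE$ on the same time interval. The pair stays in $J_0$. The vectors $Y(k,x(t),t)$ and $E(t)Y_k(0)$ solve the same linear equation and agree initially, so they remain equal. Hence $J$ is invariant.

Finally, $\rho$ does not depend on $x$, so every point of $J$ satisfies
\[
|h(k,x,t)-h_k(t)|\le\norm{(E-E_k(t))Y_k(0)}\le\kappa t^m\norm{Y_k(0)}\le h_k(t).
\]
Therefore $J$ implies $h\ge0$.\qed
\end{proof}

\subsection{The Induced Margin}
Fix a contractive step and a polynomial $g\in\Q[k,x,t]$. By Hilbert's basis theorem, for all sufficiently large $N$ there are polynomials $c_l$ with
\begin{equation}\label{eq:chain}
L^Ng=\sum_{l<N}c_l\,L^lg.
\end{equation}
Fix such an $N\ge1$, and for $0<t\le1$ put
\[
\nu_g(k,t)=\max_{0\le l<N}t^l\,|g_k^{(l)}(0)|.
\]
Then $\nu_g(k,t)\ge t^N\nu_g(k,1)$, and $\nu_g(k,1)$ is continuous in $k$. By \eqref{eq:chain}, $g_k$ solves a homogeneous linear ODE of order $N$, so $\nu_g(k,t)=0$ if and only if $g_k\equiv0$.

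\begin{lemma}[Compactness of Profiles]\label{lem:profile}
There is a compact set $\cF_g\subset C^1[0,1]$ of analytic functions, none identically zero, such that for all $k\in K$ and $0<t\le1$ some $G\in\cF_g$ satisfies
\[
g_k(t\sigma)=\nu_g(k,t)\,G(\sigma)\qquad(0\le\sigma\le1).
\]
\end{lemma}

\begin{proof}
Let $\cF_g$ consist of the solutions of
\[
G^{(N)}(\sigma)=\sum_{l<N}t^{N-l}(c_l)_k(t\sigma)\,G^{(l)}(\sigma),\qquad\max_{l<N}|G^{(l)}(0)|=1,
\]
for all $k\in K$ and $t\in[0,1]$. These are analytic and nonzero. They depend continuously in $C^1$ on $k$, $t$ and the initial values, which range over a compact set. If $\nu_g(k,t)>0$, then $g_k(t\sigma)/\nu_g(k,t)$ is such a solution by \eqref{eq:chain}. Otherwise $g_k\equiv0$, and any $G$ works.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:margin}]
Let $V$ be the set of indices $j$ such that $x_j$ occurs in $p_i$ and $p_j\ne0$. Put
\[
W=\prod_{j\in V}(x_j-a_j)(b_j-x_j).
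\]
Along each $x_k$, every factor is nonnegative by Theorem~\ref{thm:mb}. It is analytic and, as $x_j$ does not slide, not identically zero. Hence $W_k\ge0$ and $W_k\not\equiv0$. Choose one $N$ for which \eqref{eq:chain} holds for both $g$ and $W$. Then $c=\min_{k\in K}\nu_W(k,1)$ is positive.

Choose $C\ge1$ that bounds all members of $\cF_g\cup\cF_W$, their first derivatives, and all speeds $\norm{x_k'}$. Enlarge it so that $W_k\le Cq_k$ for every factor $q$ of $W$ and every $k\in K$. Put $\delta=\min(1,c)/C^3$. By compactness and analyticity,
\[
\mu=\min_{G\in\cF_g,\ H\in\cF_W}\int_0^1\sigma(1-\sigma)\,|H(\sigma)|\,G(\sigma)^2\,d\sigma>0.
\]

\emph{The time shift.} Fix $k\in K$ and $0<t\le1$, and write $\nu=\nu_g(k,t)$. Let $G$ and $H$ be the profiles of $g$ and $W$ from Lemma~\ref{lem:profile}. Then $H\ge0$ and $W_k(t\sigma)\ge ct^NH(\sigma)$. Define a continuous function $u$ on $[0,1]$ by
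\[
u(t\sigma)=\delta\,t^{N+1}\sigma(1-\sigma)H(\sigma)G(\sigma)\quad(0\le\sigma\le1),\qquad u(s)=0\quad(s\ge t).
\]
For $s=t\sigma$ one has $|u(s)|\le t\sigma(1-\sigma)$, so $s\pm u(s)\in[0,t]$. For every factor $q$ of $W$,
\[
\norm{x_k(s\pm u(s))-x_k(s)}\le C|u(s)|\le\delta C^2t^NH(\sigma)\le\frac{\delta C^2}{c}W_k(s)\le q_k(s).
\]
Let $f^\pm(s)$ agree with $x_k(s\pm u(s))$ in the coordinates in $V$, and with $x_k(s)$ in the others. The last estimate shows that $a\le f^\pm\le b$ on $[0,1]$. The variables of $p_i$ outside $V$ are constant, so $p_i(f^\pm(s))=p_i(x_k(s\pm u(s)))$.

\emph{The gain.} The function $p_i(x_k(\cdot))$ has derivative $g_k$, and $|g_k'|\le C\nu/t$ on $[0,t]$. For $s=t\sigma$,
\begin{align*}
u(s)g_k(s)&=\delta t^{N+1}\nu\,\sigma(1-\sigma)H(\sigma)G(\sigma)^2\ \ge0,\\
\frac{C\nu}{t}u(s)^2&=\delta Ct^N\sigma(1-\sigma)H(\sigma)\cdot u(s)g_k(s)\ \le u(s)g_k(s).
\end{align*}
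Taylor's formula therefore gives
\[
\pm\bigl(p_i(f^\pm(s))-p_i(x_k(s))\bigr)\ \ge\ u(s)g_k(s)-\frac{C\nu}{2t}u(s)^2\ \ge\ \tfrac12u(s)g_k(s).
\]
Apply the upper bound of \eqref{eq:contr} to $f^+$ and the lower bound to $f^-$, and subtract $x_k(t)=x_0+\int_0^tp(x_k(s))\,ds$. For both choices of $h$, this yields
\[
h_k(t)\ \ge\ \frac12\int_0^tu(s)g_k(s)\,ds\ \ge\ \frac{\delta\mu}{2}t^{N+2}\nu\ \ge\ \frac{\delta\mu}{2}t^{2N+2}\nu_g(k,1).
\]
At $t=0$ the claim is $h_k(0)\ge0$, which holds by Theorem~\ref{thm:mb}.\qed
\end{proof}

\subsection{One-Step Completeness}
Let $M_i^+(z,s)$ and $M_i^-(z,s)$ be the maximum and minimum of $p_i$ on the box $[a(z,s),b(z,s)]$. They are continuous and definable. Put
\[
U_i^\pm(k,t)=x_{0,i}+\int_0^tM_i^\pm(z,s)\,ds.
\]

\begin{lemma}[Exact Picard Bounds]\label{lem:simple}
In a contractive step, $a_i\le U_i^-\le U_i^+\le b_i$ on $K\times[0,1]$. If $p_i$ is simple, then $U_i^\pm$ are definable.
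\end{lemma}

\begin{proof}
By symmetry it suffices to treat $U_i^+$. Write the points of the box as $a+\vartheta(b-a)$, componentwise, with $\vartheta\in[0,1]^n$. On each interval of a fine partition of $[0,1]$, choose a constant $\vartheta$ that maximizes $p_i$ at the left endpoint. Join these values linearly on intervals of small total length. By uniform continuity, this gives continuous functions $f$ in the box for which $\int_0^tp_i(f)$ is arbitrarily close to $\int_0^tM_i^+$. Hence \eqref{eq:contr} implies $U_i^+\le b_i$.

Now let $p_i$ be simple. We claim that there are finitely many polynomials $P_l(z,s)$ with real algebraic coefficients such that $M_i^+$ equals one of them at each point. A multi-affine polynomial attains its maximum at a vertex. A univariate one attains it at an endpoint or at one of finitely many algebraic critical values.

For degree at most two, choose a maximizer on a face of least possible dimension. It lies in the relative interior of that face, so it is a critical point of the restriction of $p_i$ to the face. If the Hessian of this restriction were singular, $p_i$ would be constant on a line through the maximizer, and that line would meet a smaller face. So the Hessian, which is a constant rational matrix, is invertible. For each of the finitely many types of face, the maximizer is thus a fixed rational affine function of $(a,b)$. This proves the claim.

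Take a cylindrical algebraic decomposition compatible with the sets $\{M_i^+=P_l\}$, with $s$ as the last variable. Over each cell in $z$, the integral $\int_0^tM_i^+$ is a finite sum of differences of polynomial antiderivatives, evaluated at definable functions of $(z,t)$. It is therefore definable.\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:main}]
Let $\Sigma$ be the set of indices of simple components. For $i\notin\Sigma$, take $g$ and $N$ from Lemma~\ref{lem:margin} and put
\[
Y=\bigl(x_i-x_{0,i}-t\,p_i(x_0),\ \ p_i(x)-p_i(x_0),\ \ g,\ Lg,\ \dots,\ L^{N-1}g\bigr).
\]
The Lie derivative of each entry is the next entry, and that of the last is given by \eqref{eq:chain}. So $LY=AY$ for a polynomial matrix $A$. The first two entries vanish initially, so $\norm{Y_k(0)}=\max_{l<N}|g_k^{(l)}(0)|$. Both $b_i-x_i$ and $x_i-a_i$ have the form $\rho(k,t)\pm Y_1$. By Lemma~\ref{lem:margin} and Theorem~\ref{thm:relative}, the two bounds on $x_i$ have certificates. Let $J_i$ be their conjunction, and define
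\[
J\ \equiv\ k\in K\land0\le t\le1\land\bigwedge_{i\notin\Sigma}J_i\land\bigwedge_{i\in\Sigma}U_i^-(k,t)\le x_i\le U_i^+(k,t).
\]
The set $J$ contains the initial states. By Lemma~\ref{lem:simple}, it is definable and implies $a\le x\le b$.

For invariance, let $x$ be a solution on $[t_0,t_1]\subseteq[0,1]$ that starts in $J$. Each $J_i$ is invariant, so the coordinates outside $\Sigma$ stay within their bounds. For $v\in\R^\Sigma$, let $\pi(v,t)\in\R^n$ have coordinates $v_i$ clipped to $[a_i(z,t),b_i(z,t)]$ for $i\in\Sigma$, and $x_i(t)$ for $i\notin\Sigma$. The system
\[
v_i'=p_i(\pi(v,t)),\qquad v_i(t_0)=x_i(t_0)\qquad(i\in\Sigma)
\]
is continuous and globally Lipschitz in $v$, so it has a solution on $[t_0,t_1]$. As $\pi(v,t)$ lies in the box, $M_i^-\le v_i'\le M_i^+$. Hence $a_i\le U_i^-\le v_i\le U_i^+\le b_i$, and no clipping occurs. By uniqueness, $v_i=x_i$ for $i\in\Sigma$. Thus $x$ stays in $J$, and $J$ is a certificate.

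In the first special case of the theorem no variable slides. In the second, every component is simple.\qed
\end{proof}

\subsection{Completeness for Traces}\label{app:trace}
\begin{proof}[Theorem~\ref{thm:trace}]
Let $\tilde J_i(z,x_0,x,t)$ be a certificate for the $i$-th step, and put
\[
J_i(x,t)\ \equiv\ \exists z\,\exists x_0\,\bigl(z\in\cV_i(B_i)\land\tilde J_i\bigr).
\]
Since $z$ and $x_0$ are constant, $J_i$ is invariant up to time $t_{i+1}-t_i$. It implies $x\in\T_i(B_i,t)$. It holds at $(x,0)$ for every $x\in E_i$, because $x\in\cA_i(z)$ for some $z\in\cV_i(B_i)\subseteq D_i$. Define
\[
J\ \equiv\ 0\le t\le T\land\bigwedge_i\bigl(t_i\le t\le t_{i+1}\to J_i(x,t-t_i)\bigr).
\]
This holds initially and implies the postcondition. A solution that satisfies $J_i(x,t-t_i)$ continues to do so until $t_{i+1}$. If $i<N$, it then lies in $E_{i+1}$ and so satisfies $J_{i+1}(x,0)$. By induction, $J$ is invariant.\qed
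\end{proof}

\subsection{Completeness for Linear Dynamics}
\begin{proof}[Theorem~\ref{thm:linear}]
Every solution satisfies $Y(x_k(t))=e^{At}Y(x_0)$, and therefore exists for all times. For a $d\times d$ matrix $E$, let $\chi(E,x_0)$ be the first $n$ entries of $EY(x_0)$. Put $\gamma(t)=(t,e^{At})$ and
\[
S^*=\bigl\{(t,E):\ t\le1\to\forall k\,\bigl(K(k)\to S(k,\chi(E,x_0),t)\bigr)\bigr\}.
\]
Validity gives $\gamma(t)\in S^*$ for all $t\ge0$. By quantifier elimination, membership in $S^*$ is determined by the signs of finitely many polynomials $h\in\Q[t,E]$.

Let $\mathfrak p\subset\Q[t,E]$ be the ideal of polynomials vanishing on $\gamma$. It is prime, because $\gamma$ is analytic. Let $V$ be its real zero set and $R=\Q[t,E]/\mathfrak p$. The ideal $\mathfrak p$ is closed under differentiation along $t'=1$, $E'=AE$. A finite vector of generators therefore solves a homogeneous linear ODE along every solution, so $V$ is invariant.

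\emph{Claim: for each $t_0>0$, the set $S^*$ contains a neighborhood of $\gamma(t_0)$ in $V$.}

Let $\mathfrak q\subset R$ be the prime ideal of elements vanishing at $\gamma(t_0)$. Let $\lambda_1,\dots,\lambda_s$ be a basis of the free abelian group generated by the eigenvalues of $A$. The entries of $e^{At}$ lie in $\overline\Q[t,e^{\pm\lambda_1t},\dots,e^{\pm\lambda_st}]$, so $\dim R\le s+1$.

The numbers $\lambda_jt_0$ are linearly independent over $\Q$. They are algebraic over $R/\mathfrak q\cong\Q[\gamma(t_0)]$. So are the numbers $e^{\lambda_jt_0}$, which are products of integer powers of eigenvalues of $e^{At_0}$. Schanuel's conjecture gives $\dim R/\mathfrak q\ge s$. For $s=1$ this is the Hermite--Lindemann theorem, and for $s=0$ it is trivial. Hence $\mathfrak q$ has height at most one.

The Taylor coefficients of $\gamma$ at $0$ are rational, so $\mathfrak p$ generates the ideal of $\gamma$ over $\CC$. Thus $R[1/\det E]\otimes_\Q\CC$ is the coordinate ring of the Zariski closure of the subgroup $\gamma(\R)$ in $\CC\times\mathrm{GL}_d(\CC)$. This closure is an algebraic group, and so is smooth. Since $\det E\notin\mathfrak q$, the local ring $R_{\mathfrak q}$ is regular. It is therefore a field or a discrete valuation ring.

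If it is a field, then every $h\notin\mathfrak p$ is nonzero at $\gamma(t_0)$. All relevant signs are then constant near $\gamma(t_0)$ in $V$, and the claim follows.

Otherwise choose a uniformizer $\varpi\in\mathfrak q$. Every nonzero $h\in R$ satisfies an identity $uh=v\varpi^e$ with $u,v\in R\setminus\mathfrak q$ and $e\ge0$. So near $\gamma(t_0)$ in $V$, membership in $S^*$ depends only on the sign of $\varpi$. Differentiating a nonzero element of $\mathfrak q$ suitably often gives an element of $R$ with a simple zero along $\gamma$ at $t_0$. The identity for that element shows that $\varpi\circ\gamma$ has a simple zero at $t_0$ too. Hence $\gamma$ realizes all three signs of $\varpi$ near $t_0$. As $\gamma$ lies in $S^*$, the claim follows.

\emph{The certificate.} By analyticity there are $c,\delta>0$ and $m\ge1$ such that each of the finitely many $h\notin\mathfrak p$ satisfies $|h(\gamma(t))|\ge ct^m$ on $[0,\delta]$. For small $\eta>0$, it follows that
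\[
(t,E)\in V,\quad0\le t\le1,\quad\norm{E-e^{At}}\le\eta t^m\quad\implies\quad(t,E)\in S^*.
\]
Indeed, for $t\le\delta$ all signs agree with those at $\gamma(t)$, since polynomials are locally Lipschitz. For $t\ge\delta$ the implication follows from the claim and compactness.

Let $J_0(t,E)$ be the invariant of Lemma~\ref{lem:tube} for $E'=AE$, $E(0)=\mathrm{Id}$ and these $m,\eta$. Define
\[
J\ \equiv\ K(k)\land\exists E\,\bigl(J_0(t,E)\land(t,E)\in V\land Y(x)=EY(x_0)\bigr).
\]
It holds initially, and it is invariant as in the proof of Theorem~\ref{thm:relative}. On $J$ one has $t\le1$, $(t,E)\in S^*$ and $x=\chi(E,x_0)$, so $J$ implies $S$.\qed
\end{proof}

\subsection{Hardness of Sliding}\label{app:hard}
\begin{proof}[Proposition~\ref{prop:hard}]
Assume $Z\ne\emptyset$. The maximum over $Z$ of the sum in \eqref{eq:abel} is a computable real, uniformly in the input, so the false instances are computably enumerable. It suffices to compute a Taylor model that is contractive if \eqref{eq:abel} holds and invalid otherwise. Proof search then enumerates the true instances.

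By quantifier elimination, compute positive rationals $\beta,\beta',C$ and an integer $N\ge1$ such that on $Z\times[0,1]$, for all $j$,
\[
\beta\le g_j^{-1/2}\le\beta',\qquad|f_j|\,g_j^{-1/2}\le C,\qquad|\partial_sg_j|\,(\beta+\beta')^3\le2N\beta.
\]
Put $T=1/N$. For $0\le l<N$, let $f_{jl}=f_j(z,\tau+l/N)$ and $g_{jl}=g_j(z,\tau+l/N)$. Consider the ODE
\begin{gather*}
z'=0,\qquad\tau'=1,\qquad y_{jl}'=-\tfrac12(\partial_\tau g_{jl})\,y_{jl}^3,\qquad w'=\sum_{j,l}\Phi(f_{jl},g_{jl},y_{jl}),\\
\Phi(f,g,y)=\tfrac12f\,(3y-gy^3)-C(gy^2-1)^2,
\end{gather*}
with the compact definable initial set given by $z\in Z$, $\tau=w=0$ and $y_{jl}=g_{jl}^{-1/2}$. For $u=y\sqrt g\ge0$ and $|f|\le C\sqrt g$,
\[
\Phi(f,g,y)=\frac f{\sqrt g}-(u-1)^2\Bigl(\frac{f\,(u+2)}{2\sqrt g}+C(u+1)^2\Bigr)\le\frac f{\sqrt g},
\]
with equality at $u=1$. The true solution has $y_{jl}=g_{jl}^{-1/2}$ throughout, so $w(T)$ is the sum in \eqref{eq:abel}.

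Enclose $z$ and $\tau$ exactly, and enclose each $y_{jl}$ in $[0,\beta+\beta']$. These coordinates satisfy \eqref{eq:contr} by the choice of $N$. Compute a rational bound $C'$ for the absolute value of the right-hand side of $w'$ on these boxes, and enclose $w$ in $C'(T-t)+[-C'T,0]$. The lower bound in \eqref{eq:contr} for $w$ is then immediate. By the inequality for $\Phi$, the $w$-coordinate of the Picard image is at most
\[
w(t)\le w(T)+C'(T-t).
\]
If \eqref{eq:abel} holds, the model is therefore contractive. If it fails, some solution has $w(T)>0$, and the model is invalid.\qed
\end{proof}

\end{document}
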